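\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Finiteness properties via step functions]{Finiteness properties of piecewise projective groups via step functions into a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Farley proved that ten groups of piecewise projective transformations, all relatives of the Lodha--Moore group, have type $F_{\infty}$. We give a short proof of his theorem. The groups modelled on Thompson's group $F$ act on spaces of step functions from an interval to a Bruhat--Tits tree. These spaces are directed unions of products of trees, and hence contractible. They have finitely many orbits of cells in each dimension, and the stabilizers are products of Higman--Thompson groups. The groups modelled on $T$ and $V$ are then reduced to those modelled on $F$. No normal forms or rewriting systems are needed.
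\end{abstract}

\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction} \label{section:introduction}

Piecewise projective homeomorphisms of the line are a source of nonamenable groups without nonabelian free subgroups, as Monod discovered \cite{Monod}. Lodha and Moore \cite{LM} found a finitely presented example $G$, and Lodha \cite{Lodha} proved that $G$ has type $F_{\infty}$. Farley \cite{Farley} then introduced four inverse semigroups $S_{2}$, $S_{3}$, $S'_{2}$, $S'_{3}$ of partial projective maps, and studied the analogues of Thompson's groups $F$, $T$, and $V$ that they determine (Definition \ref{definition:groups}). His main result is the following.

\begin{theorem} \label{theorem:main} \emph{(Farley)}
For $p=2,3$, the groups $F(S_{p})$, $F(S'_{p})$, $T(S_{p})$, $V(S_{p})$, and $V(S'_{p})$ have type $F_{\infty}$.
\end{theorem}

Since $G$ is an ascending HNN extension of $F(S'_{2})$ \cite{Farley}, this also recovers Lodha's theorem.

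In both \cite{Lodha} and \cite{Farley}, the main difficulty is to show that a certain complex is contractible. Lodha assembles his complex from subdivided cubes, called clusters. He develops a normal form for $G$, proves simple connectivity, and then proves asphericity by means of nonpositively curved cube complexes. Farley works with the expansion schemes of \cite{FH}. His proof of contractibility passes through complete rewriting systems for two monoids, an analysis of cancellation in these systems, and an intermediate value theorem for labelled trees. The later paper \cite{Expansion} streamlines the general topology, but still relies on this combinatorial analysis.

Here we use a space whose contractibility is evident from its definition. The proof has three steps.

\begin{enumerate}
\item[1)] The linear fractional transformations in question have determinant a power of $p$, so they act on the $p$-adic Bruhat--Tits tree $Y$. Consequently $F(S_{p})$ acts on the space $X$ of step functions from an interval to $Y$. The functions with a prescribed set of breakpoints form a product of trees, so $X$ is contractible.

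\item[2)] We encode a step function by a word in the alphabet $[0,1)$. A computation with Farey fractions modulo $p$ shows that refining the code replaces one letter by $2$ or $2p-1$ letters. From this rule we read off the orbits of cells and their stabilizers. This settles $F(S_{p})$, and $F(S'_{p})$ is handled by a subcomplex.

\item[3)] The remaining groups act on complexes whose stabilizers are virtually products of copies of $F(S_{p})$ and $F(S'_{p})$. This step involves no further arithmetic.
\end{enumerate}

Apart from standard facts about Farey fractions and the tree $Y$, we quote only two results, both from Brown's paper \cite{Brown}: his finiteness criterion, and the $F_{\infty}$ property of the Higman--Thompson groups $F_{d,r}$.

The closest earlier argument is Lodha's. His cells are also cut from cubes by diagonal hyperplanes, and his stabilizers are also products of Higman--Thompson groups. We expect that his complex is a subcomplex of $X$ when $p=2$, although we neither prove nor use this. What we add is the description by step functions, which makes the proof of contractibility immediate. The rule in step 2) is a geometric form of the relation $y_{s} = x_{s}y_{s0}y_{s10}^{-1}y_{s11}$ of \cite{LM}, and of the matrix identities that Farley found for $p=3$. The formula for the action is Monod's \cite{Monod2}; he applies it to measurable functions whose values are measures on the $p$-adic projective line. Witzel and Zaremsky \cite{WZ} have used products of trees for a different Thompson-like group. Step 3) adapts familiar methods: see \cite{LZ} for a passage from the interval to the circle, and \cite{Brown} for the use of directed sets.

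The paper is arranged as follows. In Section \ref{section:groups}, we recall the ten groups and rewrite their definitions. Section \ref{section:complex} constructs $X$, and Section \ref{section:tilings} determines the orbits and stabilizers. Section \ref{section:proof} completes the proof of Theorem \ref{theorem:main}.

\section{A family of piecewise projective groups} \label{section:groups}

Throughout, $p$ is $2$ or $3$.

\begin{definition} \label{definition:groups} (the groups of \cite{Farley})
Let $S_{p}$ be the inverse semigroup of partial bijections generated by the maps
\[ A(x) = \frac{x}{x+1}, \qquad B(x) = \frac{1}{2-x}, \qquad C_{p}(x) = \frac{px}{(p-1)x+1}, \]
each with domain $[0,1)$. Let $S'_{p}$ be generated by these together with $\tau(x) = x+1$, with domain $[0,\infty)$. A bijection is \emph{locally determined} by an inverse semigroup $S$ if it is a finite disjoint union of members of $S$. Such bijections are closed under composition.

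The group $V(S_{p})$ consists of the bijections of $[0,1)$ that are locally determined by $S_{p}$. Those that are homeomorphisms of $[0,1)$ form $F(S_{p})$, and those that are homeomorphisms of the circle $[0,1]/(0 \sim 1)$ form $T(S_{p})$. The groups $V(S'_{p})$ and $F(S'_{p})$ are defined likewise, using $S'_{p}$ and $[0,\infty)$.
\end{definition}

Let $\Gamma$ be the group of linear fractional transformations given by integer matrices of determinant $p^{k}$, $k \geq 0$, and let $\Lambda = PSL_{2}(\mathbb{Z}) \leq \Gamma$. We set
\[ I = [0,\infty), \qquad L(x) = \frac{x}{x+1}, \qquad R(x) = x+1, \qquad C(x) = px. \]
An element of $\Gamma$ that preserves $I$ fixes $0$ and $\infty$, so the stabilizer of $I$ in $\Gamma$ is $\langle C \rangle$.

\begin{definition} (arcs; intervals; Farey arcs)
We count $\infty$ as a rational point of the circle $\mathbb{R} \cup \{ \infty \}$. An \emph{arc} is a half-open arc $[a,b)$ of this circle with distinct rational endpoints, and an \emph{interval} is an arc contained in $I$. A \emph{Farey arc} is an arc $\lambda I$ with $\lambda \in \Lambda$. It is the disjoint union of its two \emph{halves} $\lambda LI$ and $\lambda RI$.
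\end{definition}

We use two classical facts about the Farey (or Stern--Brocot) subdivision.
\begin{enumerate}
\item[(F1)] Every arc is a finite disjoint union of Farey arcs.
\item[(F2)] The Farey arcs contained in $\lambda I$ are those obtained from it by repeated halving, i.e., the arcs $\lambda wI$, where $w$ is a positive word in $L$ and $R$.
\end{enumerate}

\begin{definition} (piecewise $\Gamma$ maps)
A bijection is \emph{piecewise $\Gamma$} if its domain is a finite disjoint union of intervals, on each of which it agrees with an element of $\Gamma$. Let $\cV$ be the group of piecewise $\Gamma$ bijections of $I$. Let $\cF$ and $\cT$ be the subgroups consisting of homeomorphisms of $I$ and of the circle $[0,\infty]/(0 \sim \infty)$, respectively. Let $\cV' \leq \cV$ consist of the elements that agree with an integer translation for all large $x$, and let $\cF' = \cF \cap \cV'$.
\end{definition}

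\begin{proposition} \label{proposition:description} \emph{(a description of the groups)}
The map $\phi(x) = x/(1-x)$ conjugates $F(S_{p})$, $T(S_{p})$, $V(S_{p})$ to $\cF$, $\cT$, $\cV$. Moreover, $F(S'_{p}) = \cF'$ and $V(S'_{p}) = \cV'$.
\end{proposition}

\begin{proof}
It is enough to treat the two ``$V$'' groups. The map $\phi \in \Lambda$ carries $[0,1)$ onto $I$, and conjugates $S_{p}$ to the inverse semigroup $S$ generated by the restrictions of $L$, $R$, $C$ to $I$. Each non-empty member of $S$ is the restriction of an element of $\Gamma$ to an interval. We claim, conversely, that if $\gamma \in \Gamma$ and both $J$ and $\gamma J$ are intervals, then $\gamma_{\mid J}$ is locally determined by $S$.

Suppose first that $\gamma \in \Lambda$. By (F1) and (F2) we may assume that $J = wI$, and then $\gamma J = w'I$, for positive words $w, w'$ in $L$ and $R$. Since $\Lambda \cap \langle C \rangle$ is trivial, $\gamma_{\mid J} = w'w^{-1} \in S$. In general, the Smith normal form gives $\gamma = uC^{k}v$ with $u,v \in \Lambda$. After subdividing $J$, we may assume that $vJ$ lies in $I$ or in its complement $\iota I$, where $\iota(x) = -1/x$. In the second case we rewrite $\gamma$ as $(u\iota)C^{-k}(\iota v)$. Thus we may assume that $vJ \subseteq I$. Then $C^{k}vJ \subseteq I$ as well, and the claim follows by applying the first case to $v$ and to $u$. Hence $\phi V(S_{p}) \phi^{-1} = \cV$.

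The non-empty members of $S'_{p}$ are also restrictions of elements of $\Gamma$ to intervals, and a word in the generators that involves $A$, $B$, or $C_{p}$ has bounded domain. So $V(S'_{p}) \subseteq \cV'$. Conversely, an element $g \in \cV'$ has the form $\tau^{m}\tau^{-n}$ on some $[n,\infty)$. Cut $[0,n)$ into intervals $J$ such that $J \subseteq [i,i+1)$ and $gJ \subseteq [j,j+1)$ for some integers $i,j$. By the claim, the restriction of $\tau^{-j}g\tau^{i}$ to $J-i$ is locally determined by $S_{p}$. Hence $g \in V(S'_{p})$.
\end{proof}

\section{A complex of step functions} \label{section:complex}

\subsection{The Bruhat--Tits tree}

Let $Y$ be the tree whose vertices are the homothety classes of $\mathbb{Z}_{(p)}$-lattices in $\mathbb{Q}^{2}$, with edges of length $1$. Let $o$ be the class of the standard lattice. The group $\Gamma$ acts on $Y$, with the following standard properties (see \cite[Chapter II, \S 1]{Serre}).
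\begin{enumerate}
\item[(Y1)] The action is transitive on oriented edges, and the stabilizer of $o$ is $\Lambda$.
\item[(Y2)] The rational points embed equivariantly in the set of ends of $Y$. The edges at $o$ are indexed by $\mathbb{P}^{1}(\mathbb{F}_{p})$, and the ray from $o$ to a rational point $q$ starts with the edge indexed by $q \bmod p$.
\item[(Y3)] The geodesic line $\ell : \mathbb{R} \rightarrow Y$ from the end $\infty$ to the end $0$ can be parametrized so that $\ell(0) = o$ and $C\ell(t) = \ell(t+1)$.
\end{enumerate}

\begin{definition} (the functions $\beta_{q}$)
Let $q$ be a rational point, and orient every edge of $Y$ towards the end $q$. We set $\beta_{q}(y) = 0$ if $y$ is a vertex. If $y$ is interior to an edge, then $\beta_{q}(y) \in (0,1)$ is the distance to $y$ from the initial vertex of that edge.
\end{definition}

Thus $\beta_{q}$ is the fractional part of a Busemann function, and
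\begin{equation} \label{equation:beta}
\beta_{\gamma q}(\gamma y) = \beta_{q}(y) \qquad (\gamma \in \Gamma).
\end{equation}

\subsection{The complex $X$}

\begin{definition} (step functions; the action)
Let $X$ be the set of functions $f: I \rightarrow Y$ that are constant on each member of some finite partition of $I$ into intervals. Let $X' \subseteq X$ consist of those with $f(x) = o$ for all large $x$. For $g \in \cF$ and $x \in I$, let $g_{x} \in \Gamma$ be the element that agrees with $g$ immediately to the right of $x$. Since $(gh)_{x} = g_{hx}h_{x}$, the formula
\[ (gf)(gx) = g_{x} \cdot f(x) \]
defines an action of $\cF$ on $X$.
\end{definition}

For $f \in X$ and rational $q \in (0,\infty)$, let $f(q^{-})$ be the value of $f$ immediately to the left of $q$, and put
\[ \delta_{f}(q) = \beta_{q}(f(q)) - \beta_{q}(f(q^{-})). \]
The two elements of $\Gamma$ that represent $g \in \cF$ on the two sides of $q$ may differ, but both send $q$ to $gq$. Therefore \eqref{equation:beta} gives
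\begin{equation} \label{equation:delta}
\delta_{gf}(gq) = \delta_{f}(q).
\end{equation}

\begin{definition} \label{definition:cells} (cells)
Two functions $f, f' \in X$ are \emph{equivalent} if
\begin{enumerate}
\item for each $x$, the points $f(x)$ and $f'(x)$ lie in the same open cell of $Y$, and
\item for each $q$, the numbers $\delta_{f}(q)$ and $\delta_{f'}(q)$ have the same sign ($+$, $-$, or $0$).
\end{enumerate}
\end{definition}

\begin{proposition} \label{proposition:contractible} \emph{(contractibility)}
The equivalence classes are the open cells of a CW structure on $X$, in which $X'$ is a subcomplex. Both $X$ and $X'$ are contractible, and $\cF$ acts on $X$ by cell-permuting homeomorphisms.
\end{proposition}

\begin{proof}
For a set $P = \{ q_{1} < \dots < q_{m-1} \}$ of rationals in $(0,\infty)$, let $X_{P}$ be the set of functions that are constant on each of the $m$ intervals into which $P$ cuts $I$. Recording the $m$ values identifies $X_{P}$ with the cube complex $Y^{m}$.

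The set $X_{P}$ is a union of equivalence classes. Indeed, let $f'$ be equivalent to $f \in X_{P}$, and let $q \notin P$. Then $f'(q^{-})$ and $f'(q)$ lie in the same open cell of $Y$ and have the same image under $\beta_{q}$, so they are equal.

Consider an open cube $e_{1} \times \dots \times e_{m}$ of $X_{P}$. If $e_{i}$ and $e_{i+1}$ are both edges, with coordinates $s_{i}, s_{i+1} \in (0,1)$, then the equation $\delta_{f}(q_{i}) = 0$ defines one of the hyperplanes $s_{i} = s_{i+1}$ or $s_{i} = 1-s_{i+1}$. Otherwise the sign of $\delta_{f}(q_{i})$ is constant on the open cube. So the equivalence classes are the relatively open convex polytopes into which these hyperplanes cut the cube. The $i$th hyperplane either misses or contains each open face on which $s_{i}$ or $s_{i+1}$ is constant, so the subdivision of a cube restricts to the subdivisions of its faces. The classes in $X_{P}$ therefore form a polyhedral subdivision of $Y^{m}$.

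If $P \subseteq P'$, then the inclusion $X_{P} \rightarrow X_{P'}$ is a diagonal embedding, and it identifies $X_{P}$ with a subcomplex of $X_{P'}$. Thus the directed union $X = \bigcup_{P} X_{P}$ is a CW complex. Every compact subset lies in some $X_{P} \cong Y^{m}$, so $X$ is contractible. The same reasoning applies to $X'$, which meets $X_{P}$ in the subcomplex $Y^{m-1} \times \{ o \}$.

Finally, if $P$ contains the breakpoints of $g \in \cF$, then $g : X_{P} \rightarrow X_{gP}$ is a product of automorphisms of $Y$. Hence $g$ is a homeomorphism of $X$, and it preserves equivalence by \eqref{equation:delta}.
\end{proof}

\begin{definition} (jumps; blocks)
A \emph{jump} of $f \in X$ is a point $q$ with $\delta_{f}(q) \neq 0$. The finitely many jumps cut $I$ into intervals, called the \emph{blocks} of $f$. Since $\beta_{q}$ vanishes exactly at the vertices, the values of $f$ on a block are either all vertices or all interior points of edges. We speak of \emph{vertex blocks} and \emph{edge blocks} accordingly. No two vertex blocks are adjacent.
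\end{definition}

Note that $f$ need not be constant on a block.

\begin{lemma} \label{lemma:blocks}
The dimension of the open cell containing $f$ is the number of edge blocks of $f$. The stabilizer of this cell in $\cF$ is the stabilizer of $f$, and it preserves each block of $f$.
\end{lemma}

\begin{proof}
All functions in the cell have the same blocks. In an open cube containing $f$, the equations of the cell tie together the coordinates that belong to the same edge block, and the remaining conditions are strict inequalities. So the numbers $\beta_{a}(f(a))$, where $a$ runs over the left endpoints of the edge blocks, are coordinates on the cell. If $g$ preserves the cell, then $g$ permutes the jumps, by \eqref{equation:delta}. Being increasing, $g$ fixes each jump, and it also fixes $0$. By \eqref{equation:beta}, $gf$ and $f$ then have the same coordinates.
\end{proof}

\section{Tilings of step functions} \label{section:tilings}

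\subsection{Tiles and words}

\begin{definition} (tiles; charts; labels)
Let $y \in Y$. An arc $D$ is a \emph{$y$-tile} if $D = \gamma I$ for some $\gamma \in \Gamma$ such that $y$ lies on the line $\gamma \ell$. The arc $D$ determines $\gamma$ up to right multiplication by a power of $C$. By (Y3), there is a unique choice for which $y = \gamma \ell(t)$ with $t \in [0,1)$. We call this $\gamma$ the \emph{chart} of $D$, and $t$ its \emph{label}.
\end{definition}

If $\eta \in \Gamma$, then $\eta D$ is an $\eta y$-tile with chart $\eta \gamma$ and the same label. Write $\bar{t} = 1-t$ for $t \in (0,1)$, and $\bar{0} = 0$. If $D = [a,b)$, then \eqref{equation:beta} shows that
\begin{equation} \label{equation:ends}
\beta_{a}(y) = t \quad \text{and} \quad \beta_{b}(y) = \bar{t}.
\end{equation}

The next lemma is the only place where we need $p \leq 3$.

\begin{lemma} \label{lemma:tiles} \emph{(subdivision of tiles)}
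Let $y \in Y$. Set $d = 2$ if $y$ is a vertex, and $d = 2p-1$ otherwise.
\begin{enumerate}
\item Every arc is a finite disjoint union of $y$-tiles.
\item Every $y$-tile $D$ has exactly $d$ maximal proper $y$-subtiles, called its \emph{children}, and they partition $D$. Every $y$-tile contained in $D$ is reached from $D$ by repeatedly passing to a child.
\end{enumerate}
\end{lemma}

\begin{proof}
By (Y1), we may assume that $y = \ell(t)$ with $t \in [0,1)$. Any line $\gamma \ell$ through $y$ then passes through $o$. So $\gamma C^{k}o = o$ for some $k$, and $\gamma I = \gamma C^{k}I$ is a Farey arc. If $t = 0$, every Farey arc is a $y$-tile, and the lemma is just (F1) and (F2).

Let $t > 0$. For $\lambda \in \Lambda$, the line $\lambda \ell$ passes through $o$ and joins the endpoints of $\lambda I$. By (Y2), it contains $y$ if and only if one of these endpoints is $0$ modulo $p$. If $\lambda = \left( \begin{smallmatrix} b & a \\ \ast & \ast \end{smallmatrix} \right)$, we call the pair $(a,b)$, taken modulo $p$ and up to a common sign, the \emph{type} of $\lambda I$. Thus the $y$-tiles are the Farey arcs of types $(0,1)$ and $(1,0)$. The only other types are $(1,-1)$ and $(1,1)$, which coincide when $p=2$.

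The halves of an arc of type $(a,b)$ have types $(a,a+b)$ and $(a+b,b)$. So both halves of an arc of type $(1,-1)$ are tiles. When $p=3$, both halves of an arc of type $(1,1)$ have type $(1,-1)$. It follows that, if we keep halving every arc that is not a tile, then any Farey arc is cut into finitely many tiles, and an arc of type $(1,1)$ is cut into exactly $2p-2$. With (F1), this proves (1). Finally, one half of a tile is a tile and the other has type $(1,1)$. With (F2), this proves (2).
\end{proof}

\begin{example}
Let $y = \ell(t)$ with $0 < t < 1$. The children of $I$ are $[0,1)$, $[1,2)$, $[2,\infty)$ when $p=2$. They are $[0,1)$, $[1,\frac{3}{2})$, $[\frac{3}{2},2)$, $[2,3)$, $[3,\infty)$ when $p=3$.
\end{example}

\begin{definition} (tilings; words; expansion)
A \emph{tiling} of $f \in X$ is a partition of $I$ into intervals $D_{1} < \dots < D_{m}$ such that $f$ takes a constant value $y_{i}$ on $D_{i}$, and $D_{i}$ is a $y_{i}$-tile. Its \emph{word} is the sequence $t_{1} \dots t_{m}$ of labels. To \emph{expand} a tiling is to replace one tile by its children.
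\end{definition}

By Lemma \ref{lemma:tiles}, $f$ has a tiling that refines any given finite partition of $I$ into intervals. Moreover, if one tiling of $f$ refines another, then it is obtained from the other by expansions.

Each block of $f$ is a union of tiles. By \eqref{equation:ends}, $D_{i}$ and $D_{i+1}$ lie in the same block if and only if $t_{i+1} = \bar{t}_{i}$. Hence the word of a block $[a,b)$ is always an alternating word $t \, \bar{t} \, t \dots$, whose first letter $t = \beta_{a}(f(a))$ does not depend on the tiling. For the same reason, expansion changes a word by the rule
\begin{equation} \label{equation:rule}
0 \longmapsto 0 \, 0, \qquad \qquad t \longmapsto \underbrace{t \, \bar{t} \, t \dots t}_{2p-1} \quad (t \neq 0).
\end{equation}

\begin{lemma} \label{lemma:transport}
Suppose that $f$ and $f'$ have tilings $(D_{i})$ and $(D'_{i})$ with the same word, and with charts $\gamma_{i}$ and $\gamma'_{i}$. Then the map that equals $\gamma'_{i}\gamma_{i}^{-1}$ on each $D_{i}$ belongs to $\cF$ and carries $f$ to $f'$.

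Conversely, suppose that $g \in \cF$ agrees with a single element of $\Gamma$ on each tile of a tiling $(D_{i})$ of $f$. Then $(gD_{i})$ is a tiling of $gf$ with the same word, and $g$ is the map just described.
\end{lemma}

\begin{proof}
The element $\gamma'_{i}\gamma_{i}^{-1}$ carries $D_{i}$ onto $D'_{i}$, and carries the value $\gamma_{i}\ell(t_{i})$ of $f$ to the value $\gamma'_{i}\ell(t_{i})$ of $f'$. For the converse, if $g = \eta_{i}$ on $D_{i}$, then $gD_{i}$ is a tile with chart $\eta_{i}\gamma_{i}$ and label $t_{i}$.
\end{proof}

\subsection{Orbits and stabilizers}

\begin{proposition} \label{proposition:orbits} \emph{(finitely many orbits)}
For each $n$, there are finitely many $\cF$-orbits of $n$-cells in $X$.
\end{proposition}

\begin{proof}
For each $m \geq 1$, fix a partition of $I$ into Farey arcs $\lambda_{1}I < \dots < \lambda_{m}I$. Let $K_{m}$ be the set of functions that are constant on each $\lambda_{i}I$, with value in the edge $\lambda_{i}\ell([0,1])$. This is a closed cube in some $X_{P}$, and hence a finite subcomplex of $X$. Every word of length $m$ in the alphabet $[0,1)$ is the word of a tiling of some member of $K_{m}$.

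Let $f$ lie in an open $n$-cell. Among all tilings of all functions in the orbit of $f$, choose one with the least number $m$ of tiles, and let $W$ be its word. By Lemma \ref{lemma:transport}, the orbit meets $K_{m}$. If $W$ arose from a shorter word $W'$ by \eqref{equation:rule}, then a function having a tiling with word $W'$ would also have one with word $W$. It would therefore lie in the orbit of $f$, contrary to minimality. So each vertex block contributes one letter to $W$, and each edge block contributes at most $2p-2$. There are $n$ edge blocks (Lemma \ref{lemma:blocks}), and hence at most $n+1$ vertex blocks. Thus $m \leq (2p-1)n+1$, and every $n$-cell has a translate in the finite complex $K_{1} \cup \dots \cup K_{(2p-1)n+1}$.
\end{proof}

Recall the Higman--Thompson group $F_{d,r}$ \cite[\S 4]{Brown}. Its elements are represented by pairs of finite ordered $d$-ary forests, each with $r$ roots, that have equally many leaves. A pair is identified with the pair obtained by adding $d$ children to the $i$th leaf of both forests, and the product is given by $(\Phi'',\Phi')(\Phi',\Phi) = (\Phi'',\Phi)$.

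\begin{proposition} \label{proposition:stabilizers} \emph{(cell stabilizers)}
The stabilizer in $\cF$ of a cell of $X$ is a finite direct product of groups $F_{d,r}$, with $d \in \{ 2, 2p-1 \}$.
\end{proposition}

\begin{proof}
Let $f$ lie in the open cell. By Lemma \ref{lemma:blocks}, the stabilizer is the direct product of the groups $H_{J}$, where $J$ runs over the blocks of $f$, and $H_{J}$ consists of the elements that fix $f$ and are the identity outside $J$. Fix a tiling of $f$. Let $\mathcal{D}$ be the set of its tiles that lie in $J$, and let $r = |\mathcal{D}|$. Let $d = 2$ if $J$ is a vertex block, and $d = 2p-1$ otherwise.

By Lemma \ref{lemma:tiles}(2), the tilings of $J$ that refine $\mathcal{D}$ correspond bijectively to the finite ordered $d$-ary forests with $r$ roots. Two such tilings with equally many tiles have the same word $t \, \bar{t} \, t \dots$, so they determine an element of $H_{J}$ by Lemma \ref{lemma:transport}. This element carries the children of each tile to the children of its image, so it is unchanged when we expand the $i$th tile of both tilings. We obtain a homomorphism $F_{d,r} \rightarrow H_{J}$. It is injective, since a pair of tilings determines the identity only if they are equal.

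Given $g \in H_{J}$, choose a tiling of $J$ that refines both $\mathcal{D}$ and $g^{-1}\mathcal{D}$, and such that $g$ agrees with a single element of $\Gamma$ on each tile. This tiling and its image under $g$ both refine $\mathcal{D}$, and they determine $g$ by Lemma \ref{lemma:transport}. So the homomorphism is surjective.
\end{proof}

\section{The proof of the $F_{\infty}$ property} \label{section:proof}

By Proposition \ref{proposition:description}, Theorem \ref{theorem:main} is the combination of Theorems \ref{theorem:F}, \ref{theorem:T}, and \ref{theorem:V} below.

\subsection{Two results of Brown}

\begin{theorem} \label{theorem:criterion} \emph{(\cite{Brown}, Propositions 1.1 and 3.1)}
Let $n \geq 2$, and let a group $H$ act by cell-permuting homeomorphisms on an $(n-1)$-connected CW complex. If the cells of dimension at most $n$ fall into finitely many orbits and have stabilizers of type $F_{\infty}$, then $H$ has type $F_{n}$.
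\end{theorem}

\begin{theorem} \label{theorem:HT} \emph{(\cite{Brown}, Theorem 4.17)}
The groups $F_{d,r}$ have type $F_{\infty}$ for all $d \geq 2$ and $r \geq 1$.
\end{theorem}

We also use the standard facts that type $F_{\infty}$ is preserved by finite direct products and by passing to overgroups of finite index.

\subsection{The $F_{\infty}$ property for the ``$F$'' groups}

\begin{theorem} \label{theorem:F}
The groups $\cF$ and $\cF'$ have type $F_{\infty}$.
\end{theorem}

\begin{proof}
For $\cF$, apply Theorem \ref{theorem:criterion} to $X$, using Propositions \ref{proposition:contractible}, \ref{proposition:orbits}, and \ref{proposition:stabilizers}, and Theorem \ref{theorem:HT}.

Now let $g \in \cF$ and $f \in X'$. For large $x$, the map $g$ agrees with some $\gamma \in \Gamma$ that fixes $\infty$, and $gf$ takes the value $\gamma o$. By (Y1), $\gamma o = o$ if and only if $\gamma$ is an integer translation. So $gf \in X'$ if and only if $g \in \cF'$. It follows that $\cF'$ preserves $X'$, that cells of $X'$ in the same $\cF$-orbit are in the same $\cF'$-orbit, and that a cell of $X'$ has the same stabilizer in both groups. Theorem \ref{theorem:criterion} therefore applies to the action of $\cF'$ on $X'$.
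\end{proof}

\subsection{The $F_{\infty}$ property for the ``$T$'' groups}

\begin{definition} (strands)
A \emph{strand} is a linearly ordered subset of $I$ obtained by concatenating disjoint intervals $J_{1}, \dots, J_{s}$ ($s \geq 1$). That is, each $J_{i}$ keeps its usual order, and $J_{i}$ precedes $J_{i+1}$. The strand is \emph{terminal} if $J_{s}$ is unbounded. An \emph{isomorphism} of strands is an order-preserving piecewise $\Gamma$ bijection.
\end{definition}

\begin{lemma} \label{lemma:strands}
Any two strands are isomorphic. Any two terminal strands are isomorphic by a map that is the identity for large $x$.
\end{lemma}

\begin{proof}
Cut both strands into Farey arcs, and halve arcs until the two numbers of arcs agree. Then match the arcs in order, using elements of $\Lambda$. For terminal strands, first set aside a common proper final segment $[n,\infty)$.
\end{proof}

In particular, the automorphism group of any strand is isomorphic to that of $I$, which is $\cF$. The automorphisms of a terminal strand that are integer translations for large $x$ form a copy of $\cF'$.

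\begin{theorem} \label{theorem:T}
The group $\cT$ has type $F_{\infty}$.
\end{theorem}

\begin{proof}
The group $\cT$ acts on the contractible simplicial complex whose simplices are all the non-empty finite subsets of $\mathbb{Q} \cap I$. A subset of size $k$ cuts the circle $[0,\infty]/(0 \sim \infty)$ into $k$ strands. By Lemma \ref{lemma:strands}, $\cT$ is transitive on these subsets, and each stabilizer contains a copy of $\cF^{k}$ with finite index. Now apply Theorems \ref{theorem:F} and \ref{theorem:criterion}.
\end{proof}

\subsection{The $F_{\infty}$ property for the ``$V$'' groups}

Let $\Omega_{k}$ be the simplicial complex whose vertices are the arrows $i \rightarrow j$ between distinct elements of $\{ 1, \dots, k \}$, and whose simplices are the sets of arrows that form disjoint directed paths. Let $\Omega'_{k}$ be the subcomplex in which no arrow leaves $k$. The complex $\Omega_{k}$ is the cycle-free chessboard complex, whose connectivity was studied by Vre\'{c}ica and \v{Z}ivaljevi\'{c} \cite{VZ}. We need only a crude bound, which we prove directly. (The argument is in the spirit of the grounded complexes of Belk and Forrest \cite{BF}.)

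\begin{lemma} \label{lemma:omega}
If $k \geq 4n+6$, then $\Omega_{k}$ and $\Omega'_{k}$ are $n$-connected.
\end{lemma}

\begin{proof}
Let $\Omega$ be either complex. The $2n+3$ disjoint arrows $2i-1 \rightarrow 2i$ ($1 \leq i \leq 2n+3$) span a simplex $E$ of $\Omega$. A simplex $\sigma$ of dimension at most $n$ involves at most $2n+2$ indices, so we can choose an arrow $e(\sigma) \in E$ that involves none of them.

Let $K$ be the barycentric subdivision of the $n$-skeleton of $\Omega$. The standard triangulation of $K \times [0,1]$ consists of the simplices
\[ \{ (\sigma_{0},0), \dots, (\sigma_{i},0), (\sigma_{i},1), \dots, (\sigma_{j},1) \} \qquad (\sigma_{0} \subset \dots \subset \sigma_{j}, \ \ 0 \leq i \leq j) \]
and their faces. Send $(\sigma,0)$ to the barycenter of $\sigma$, and $(\sigma,1)$ to $e(\sigma)$. The vertices displayed above are all sent into the simplex spanned by $\sigma_{i} \cup \{ e(\sigma_{i}), \dots, e(\sigma_{j}) \}$. This is indeed a simplex of $\Omega$, because the added arrows lie in $E$ and share no index with $\sigma_{i}$. Extending affinely, we obtain a homotopy from the inclusion of the $n$-skeleton to a map into $E$. So this inclusion is null-homotopic.
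\end{proof}

\begin{theorem} \label{theorem:V}
The groups $\cV$ and $\cV'$ have type $F_{\infty}$.
\end{theorem}

\begin{proof}
Let $\cQ$ be the set of finite partitions of $I$ into strands, and let $\cQ'$ consist of those that include a terminal strand. Write $v \leq w$ if each strand of $v$ is a concatenation of strands of $w$. The \emph{height} of $v$ is its number of strands. The group $\cV$ acts on $\cQ$, and $\cV'$ acts on $\cQ'$, preserving order and height. We treat the two cases together, writing $H$ for the group and $\Delta$ for the simplicial realization of the partially ordered set.

Every vertex of $\Delta$ lies below a partition of $I$ into ordinary intervals, and any two such partitions have a common refinement. So the vertices form a directed set, and $\Delta$ is contractible.

Let $w$ be a vertex of height $k$. Number its strands $1, \dots, k$, giving the number $k$ to the terminal strand in the case of $\cQ'$. A vertex $v < w$ is specified by drawing an arrow $i \rightarrow j$ whenever strand $j$ immediately follows strand $i$ within a strand of $v$. This identifies the part of $\Delta$ strictly below $w$ with the barycentric subdivision of $\Omega_{k}$ or $\Omega'_{k}$. In particular, there are only finitely many vertices below $w$.

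Let $\Delta_{k}$ be the subcomplex spanned by the vertices of height at most $k$. It is obtained from $\Delta_{k-1}$ by attaching cones on copies of $\Omega_{k}$ or $\Omega'_{k}$. By Lemma \ref{lemma:omega}, the inclusion $\Delta_{k-1} \rightarrow \Delta_{k}$ induces isomorphisms on $\pi_{i}$ for $i \leq n$, once $k \geq 4n+6$. Since $\Delta$ is contractible, $\Delta_{4n+5}$ is $n$-connected.

By Lemma \ref{lemma:strands}, $H$ is transitive on the vertices of any given height. So $\Delta_{4n+5}$ has finitely many orbits of simplices. The stabilizer of a simplex with top vertex $w$, of height $k$, permutes the strands of $w$. The elements of $H$ that preserve every strand of $w$, together with its order, fix all vertices below $w$. They therefore form a subgroup of finite index in the stabilizer. This subgroup is isomorphic to $\cF^{k}$ or to $\cF^{k-1} \times \cF'$, so the stabilizer has type $F_{\infty}$ by Theorem \ref{theorem:F}. Theorem \ref{theorem:criterion} now shows that $H$ has type $F_{n}$ for every $n$.
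\end{proof}

\end{document}
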